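\documentstyle[preprint,aps]{revtex}

\begin{document}

\draft

\title{A Minimum Fractional Flux for Time-Reversal Symmetry Breaking at Grain Boundaries in Superconducting Films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that at any temperature $T>0$ a phase-locked grain boundary in an unscreened superconducting film violates time reversal symmetry if and only if it supports fractional vortices. The flux fraction $f$ and the spontaneous current $I$ then obey $f^2\ge T/\pi\rho+(I/I_0)^2$, where $\rho$ is the phase stiffness and $I_0=2\pi e\rho/\hbar$. The bound is exact for London banks joined by a junction of arbitrary structure and disorder, and it is optimal. Experimental tests are suggested.
\end{abstract}

\narrowtext

Scanning SQUID images of grain boundaries in YBa$_2$Cu$_3$O$_7$ films show vortices that carry only part of the flux quantum $\Phi_0=hc/2e$ \cite{KIR,MPK}. Sigrist, Bailey and Laughlin (SBL) \cite{SBL} pointed out that a flux which is not a multiple of $\Phi_0/2$ signals a violation of time reversal symmetry ${\cal T}$, and they also asserted the converse. The first statement follows from symmetry. The second can fail in mean-field theory. The phase jump in Eq.~(11) of SBL vanishes when the two off-diagonal Josephson couplings are equal, even though both sides violate ${\cal T}$, and a spontaneously magnetized barrier with no phase jump has since been described \cite{BRY}. Neither statement says how large the fraction must be.

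In this Letter we show that in a thin film thermal fluctuations restore the converse and make it quantitative. We treat exactly a junction of arbitrary internal structure between two unscreened London banks of stiffness $\rho$. If a phase-locked equilibrium state violates ${\cal T}$, through any local order parameter, then its domain walls carry flux $f\Phi_0$ modulo sign and whole quanta, with
\begin{equation}
\frac14\;\ge\;f^2\;\ge\;\frac{T}{\pi\rho}+\left(\frac{I}{I_0}\right)^2,
\qquad I_0=\frac{2\pi e\rho}{\hbar}.
\label{main}
\end{equation}
Here $I$ is the spontaneous current along the boundary and $k_B=1$. We also show that nothing stronger is true. The physical reason for Eq.~(\ref{main}) is that a boundary in a film is one-dimensional. Its order survives only if the energy of a wall grows with the length $L$ at least as fast as $T\ln L$. A fractional vortex contributes $\pi\rho f^2\ln L$. A reversal of the current contributes $-\pi\rho(I/I_0)^2\ln L$ and so works against order.

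We first recall what is known. Interfaces can violate ${\cal T}$ through a subdominant order parameter \cite{SBL,BSL,KUB}, a second Josephson harmonic \cite{YIP}, facets with couplings of alternating sign \cite{MIN,BUZ,YUA}, or strain \cite{WAN}. Edges can do so through modulated currents \cite{HAK}. These are mean-field results, each for a particular mechanism. The fractional vortices of multiband superconductors \cite{BAB,IGU} involve several independent bulk phases and are not our subject.

The balance between a logarithmic wall energy and entropy goes back to Thouless \cite{THO} and to Anderson, Yuval and Hamann \cite{AYH}. It reappears in renormalization group criteria for weak links \cite{KF} and for order on line defects \cite{DEF}. Simon and Sokal \cite{SS} cast it as a rigorous counting argument, and our proof follows their general plan. For inverse-square Ising and Potts ferromagnets, the sharp bound on the magnetization is due to Aizenman {\it et al.} \cite{ACCN}, and equality at the Ising critical point has recently been proved \cite{BHA}. Those theorems rely on ferromagnetism and do not cover a grain boundary. There the variables are unbounded, the couplings are frustrated and disordered, the long-range forces have both signs, and the order parameter need not couple to those forces at all. Our negative term is analogous to the one that produces stress domains on crystal surfaces \cite{ALE}.

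To define the model, we place the boundary along the $x$ axis and enclose it in a strip of any finite width. Outside the strip lie two banks $A$ and $B$, each with energy $(\rho/2)\int(\nabla\theta)^2$. Fluctuations are classical. Screening is neglected until the end, as in the theory of the Kosterlitz-Thouless transition. We regularize each bank as a square lattice cut along a diagonal, with edge sites at integer $x$. An edge mode $e^{ikx}$, $|k|<\pi$, decays into the bank by a factor $(1-|\sin\frac k2|)/\cos\frac k2$ per row. Integrating out the interior therefore leaves the energy $(\rho/2)(\theta,K\theta)$ with $K(k)=2|\sin\frac k2|$.

Write the edge phases as $\theta_{A,B}=\chi\pm\phi/2$. The phase jump $\phi_x$ is a real number, so Josephson vortices are included. All other degrees of freedom of the strip, such as amplitudes, relative phases and magnetic moments, are collected in gauge invariant variables $s_x$. We put $\zeta_x=(\phi_x,s_x)$ and $\nabla\chi_x=\chi_{x+1}-\chi_x$. The energy is
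\begin{equation}
E=\rho(\chi,K\chi)+\frac\rho4(\phi,K\phi)
+\sum_x\left[U_x+\rho j_x\nabla\chi_x+\rho\kappa(\nabla\chi_x)^2\right].
\label{energy}
\end{equation}
Here $U_x$ is any finite-valued function of the $\zeta_y$ within a fixed distance of $x$, $j_x$ is any function of $\zeta_x$, and $\kappa\ge0$. Each $\zeta_x$ is integrated with an arbitrary measure. We require only invariance under $\phi\to\phi+2\pi$ and under ${\cal T}$, which acts site by site and reverses $\phi$, $\chi$ and $j$.

The last two terms of Eq.~(\ref{energy}) let the strip carry a current. They also allow it to respond nonlinearly to a phase gradient. If $j_x=-2\kappa v_x$ and $U_x$ contains $\rho\kappa v_x^2$, they tie a strip variable $v_x$ to $\nabla\chi_x$ by a spring of any stiffness, and $U_x$ may otherwise depend on $v_x$ at will. To describe faceting, we let $U_x$, $j_x$ and the measures depend on a stationary ergodic random environment $\omega$. Clean and periodic boundaries are special cases.

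The field $\chi$ is Gaussian and $|e^{ik}-1|^2=K^2$. Integrating out $\chi$ thus gives $-(\rho/4)(j,\tilde Kj)$ with $\tilde K=K/(1+\kappa K)$, and we are left with
\begin{equation}
H=\frac\rho4\sum_{x<y}\left[J(y-x)(\phi_x-\phi_y)^2-\tilde J(y-x)(j_x-j_y)^2\right]+\sum_xU_x .
\label{ham}
\end{equation}
The couplings are minus the Fourier coefficients of $K$ and $\tilde K$. Moving the contour $0\le k\le2\pi$ onto the vertical half-lines above its ends gives, for $r\ge1$,
\begin{equation}
\tilde J(r)=\frac1\pi\int_0^\infty du\,e^{-ur}\frac{2\sinh(u/2)}{1+4\kappa^2\sinh^2(u/2)},
\qquad
J(r)=\tilde J(r)\big|_{\kappa=0}=\frac{1}{\pi(r^2-\frac14)} .
\label{kernel}
\end{equation}
Both are positive, convex and equal to $1/\pi r^2+O(r^{-4})$.

An equilibrium state of the infinite boundary is, as usual \cite{GEO}, a probability measure for each $\omega$ whose conditional law on any finite interval is the Boltzmann law of $H$. We call it a {\em locked state} if the joint law of $\omega$ and $\zeta$ is stationary and ergodic, and $\phi_x$ and $j_x$ have finite variance. The finite variance of $\phi_x$ expresses that the junction locks the phases of the two banks. We denote means by a bar. The mean of $\nabla\chi$ vanishes, so the spontaneous current is $I=(2e/\hbar)\rho\bar\jmath$, or $I/I_0=\bar\jmath/\pi$. A state conserves ${\cal T}$ if it agrees with its time reverse up to a shift of $\phi$ by a multiple of $2\pi$.

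A point where the mean jump changes from $\bar\phi$ to $\bar\phi'$ is a vortex of flux $\Phi_0(\bar\phi'-\bar\phi)/2\pi$ \cite{SBL}. The smallest flux of a wall between a state and its shifted time reverses is therefore $f\Phi_0$, where
\begin{equation}
f=\min_{n}\left|\bar\phi/\pi-n\right|\le\frac12
\label{fdef}
\end{equation}
and $n$ runs over the integers. A corner with a ${\cal T}$-conserving boundary traps a flux that lies $f\Phi_0/2$ away from the nearest multiple of $\Phi_0/2$. The vortices are thus fractional in the sense of SBL exactly when $f\ne0$.

Our result rests on one inequality. {\em Any two different locked states of the same boundary at temperature $T>0$ satisfy}
\begin{equation}
{\cal E}\equiv\frac{\rho}{4\pi}\left[(\bar\phi'-\bar\phi)^2-(\bar\jmath\,'-\bar\jmath)^2\right]\ge T .
\label{gap}
\end{equation}
To deduce Eq.~(\ref{main}), note that a ${\cal T}$-conserving state has $-\bar\phi=\bar\phi+2\pi n$, so $f=0$. A ${\cal T}$-violating state differs from every shift of its time reverse. For the nearest shift, $|\bar\phi'-\bar\phi|=2\pi f$ and $\bar\jmath\,'=-\bar\jmath$, and Eq.~(\ref{gap}) becomes Eq.~(\ref{main}). In particular, {\em a locked state violates ${\cal T}$ if and only if $f\neq0$.}

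We prove Eq.~(\ref{gap}) by taking one sample of each state and interchanging the two on an interval. This creates a domain in each sample, at a cost that can be computed without knowing $U$. Call the states $\mu$ and $\mu'$, and draw $\zeta$ and $\zeta'$ from them independently in the same environment. Put $\psi_x=\phi_x'-\phi_x$ and $\eta_x=j_x'-j_x$. Since the states differ, some bounded function of $\omega$ and finitely many $\zeta_y$ has different means in them. Rescale it so that its mean is $-1$ in $\mu$ and $+1$ in $\mu'$, and call its translates $O_x$. Let $R$ be such that $O_x$ and $U_x$ involve only sites within $R$ of $x$.

Fix $0<\delta<1/2$. We call a site $a$ {\em good} if two conditions hold. First, each of the four sequences $g_x=\psi_x$, $\eta_x$, $O_x(\zeta)$, $O_x(\zeta')$ obeys
\begin{equation}
\Big|\sum_{x\in X}(g_x-\bar g)\Big|\le\delta n+B
\label{good}
\end{equation}
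for $X=[a-n,a)$ and $X=[a,a+n)$, for all $n\ge1$. Second, interchanging $\zeta$ and $\zeta'$ on $[a,\infty)$ changes the total of the $U_x$ in the two samples by at most $B$ in magnitude. Only the finitely many terms that straddle $a$ contribute to this change. By Birkhoff's ergodic theorem, applied to each sample separately, both conditions hold almost surely for some finite $B$. By stationarity we may therefore fix $B$ so that every site is good with probability at least $3/4$.

Consider now the energy of an interchange on $Y=[a,b)$, where $a$ and $b$ are good and $N=b-a>2R$. Terms of $H$ that lie wholly inside or wholly outside $Y$ merely pass between the samples or stay unchanged. Expanding the squares in the remaining terms gives the total change
\begin{equation}
W=\frac\rho2\sum_{x\in Y,\;y\notin Y}\left[J(|x-y|)\psi_x\psi_y-\tilde J(|x-y|)\eta_x\eta_y\right]+W_U,
\qquad|W_U|\le2B .
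\label{swap}
\end{equation}
The sums converge absolutely with probability one. Let $S^-_m$ and $S^+_n$ be the sums of $\psi_x$ over $[a-m,a)$ and $[a,a+n)$, and let $n^*=\min(n,N)$. Summing by parts in both variables,
\begin{equation}
\sum_{x\in Y,\;y<a}J(x-y)\psi_x\psi_y=\sum_{m,n\ge1}D(m+n-1)\,S^-_mS^+_{n^*},
\label{parts}
\end{equation}
where $D(r)=J(r)-2J(r+1)+J(r+2)\ge0$ by convexity. Equation~(\ref{good}) gives
\begin{equation}
\left|S^-_mS^+_{n^*}-\bar\psi^2mn^*\right|\le C\delta\,mn^*+C'(m+n^*).
\label{error}
\end{equation}
Here and below $C$ denotes constants independent of $\delta$ and of the interval. The constants $C'$ may depend on $\delta$ and $B$, but not on the interval.

Setting $\psi\equiv1$ in Eq.~(\ref{parts}) shows that
\begin{equation}
\sum_{m,n\ge1}D(m+n-1)\,mn^*=\sum_{r\ge1}\min(r,N)J(r)\equiv w(N)=\frac1\pi\ln N+O(1).
\label{wN}
\end{equation}
Similarly $\sum D(m+n-1)(m+n^*)\le2\sum_rJ(r)<\infty$. Since $D\ge0$, the sum (\ref{parts}) differs from $\bar\psi^2w(N)$ by at most $C\delta w(N)+C'$. The same argument applies to the terms with $y\ge b$, and to $\tilde J$ and $\eta$. For $2L\le N\le4L$ we conclude that
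\begin{equation}
W\le W_L\equiv4({\cal E}+C\delta)\ln L+C' .
\label{cost}
\end{equation}

We turn to the entropy. Choose an integer $\ell>R+2B+4R\max|O|$, and let $L$ be a multiple of $\ell$. Let $a$ run over the multiples of $\ell$ in $(-2L,-L]$ and $b$ over those in $[L,2L)$. This gives $(L/\ell)^2$ intervals. Define $A_{ab}$ as the set of configurations in which, for all $\ell\le n\le L$, the sums of $O_x$ over $[a,a+n)$ and $[b-n,b)$ are positive and the sums over $[a-n,a)$ and $[b,b+n)$ are negative. Define $A'_{ab}$ by reversing all these signs.

The sets $A_{ab}$ are mutually disjoint. Indeed, if a configuration belonged to two of them with left ends $a<a_1$, its sum over $[a,a_1)$ would be both positive and negative. The same applies to the right ends, and to the sets $A'_{ab}$.

If $a$ and $b$ are good, the interchange sends $(\zeta,\zeta')$ into $A_{ab}\times A'_{ab}$. This follows from Eq.~(\ref{good}) and the choice of $\ell$, because in each sum at most $R$ of the $O_x$ straddle a wall. The interchange is one-to-one and preserves the product of the integration measures. It leaves both exteriors fixed, and hence also both conditional partition functions. It therefore multiplies the joint probability density by exactly $e^{-W/T}$. For each $\omega$ we obtain
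\begin{equation}
\mu(A_{ab})\,\mu'(A'_{ab})\ge e^{-W_L/T}P_{ab},
\label{prob}
\end{equation}
where $P_{ab}$ is the probability, given $\omega$, that $a$ and $b$ are good. Disjointness, the Schwarz inequality and $P_{ab}^{1/2}\ge P_{ab}$ now give
\begin{equation}
1\ge\sum_{a,b}\left[\mu(A_{ab})\,\mu'(A'_{ab})\right]^{1/2}\ge e^{-W_L/2T}\sum_{a,b}P_{ab}.
\end{equation}
The average of $P_{ab}$ over $\omega$ is at least $1/2$, so
\begin{equation}
(L/\ell)^2\le2\,e^{W_L/2T}.
\label{count}
\end{equation}
Inserting Eq.~(\ref{cost}) and letting $L\to\infty$ gives ${\cal E}+C\delta\ge T$. Since $\delta$ is arbitrary, Eq.~(\ref{gap}) is proved.

We next show that Eq.~(\ref{main}) is optimal. {\em Given $f\le1/2$ and $I$ that satisfy its second inequality strictly, there are clean boundaries with ${\cal T}$-violating locked states whose flux fraction and current are arbitrarily close to $f$ and $I$.} Put $\alpha=\pi f$ and $\gamma=\pi I/I_0$, so that
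\begin{equation}
\beta\equiv\frac{\rho(\alpha^2-\gamma^2)}{\pi T}>1 .
\end{equation}
Restrict $\phi_x$ to the set ${\cal S}$ of points $\pm\alpha+2\pi n$, each with weight one. This is the limit of a deep periodic double well. Let $\epsilon(\phi)=\pm1$ according to the sign in front of $\alpha$, and take
\begin{equation}
j_x=\gamma\,\epsilon(\phi_x),\qquad\kappa=0,\qquad U_x=G(\phi_{x+1}-\phi_x)^2 .
\label{example}
\end{equation}
The parameter $G>0$ sets the core energy of a vortex. We work first on a finite interval $V$ with $\phi=\alpha$ outside, and write $p(t)$ for the probability that $\phi_x=t$ at a given site of $V$.

We shall compare this model with the Ising chain whose couplings, in units of $T$, are $\beta/2r^2$ at distance $r\ge2$ and $\lambda$ at distance one. Two facts about its spontaneous magnetization $M$ are known \cite{IN,ACCN,DGT}. If $\beta>1$, then $M>0$ for all sufficiently large $\lambda$. If $M>0$, then $\beta M^2\ge1$. By the Griffiths inequalities \cite{GRI}, $M$ increases with every coupling. Applying the two facts to smaller values of $\beta$ close to one, we see that $M\to1$ as $\lambda\to\infty$ for any fixed $\beta>1$.

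For $c=0$ or $c=\pi$, write $\phi_x=c+\sigma_xd_x$ with $\sigma_x=\pm1$ and $d_x=|\phi_x-c|\ge\alpha$. Reflection about $c$ preserves ${\cal S}$ and reverses $\epsilon$. For fixed $d_x$, the $\sigma_x$ therefore form an Ising chain with couplings
\begin{equation}
\frac{\rho}{2T}J(|x-y|)\left[d_xd_y-\gamma^2\epsilon(c+d_x)\epsilon(c+d_y)\right]+\frac{2G}{T}d_xd_y\,\delta_{|x-y|,1}.
\end{equation}
These are at least as large as those of the comparison chain with $\lambda=2G\alpha^2/T$. All exterior spins are $+1$ for $c=0$ and $-1$ for $c=\pi$. By the Griffiths inequalities, each of the events $\phi_x<0$ and $\phi_x>\pi$ has probability at most $(1-M)/2$. Hence $p(\alpha)\ge M$, and $p(t)\le(1-M)/2$ for all other $t$.

To establish locking we must also bound the tails of $p$. We adapt a log-concavity argument for random surfaces \cite{SHE}, using the four functions theorem \cite{AD}. Let $\vee$ and $\wedge$ denote the sitewise maximum and minimum. The theorem states that if nonnegative functions satisfy $F_1(u)F_2(v)\le F_3(u\vee v)F_4(u\wedge v)$ for all configurations $u,v$, then $(\sum F_1)(\sum F_2)\le(\sum F_3)(\sum F_4)$. It extends from finite subsets of ${\cal S}$ by monotone convergence.

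Let $\Omega_c$ be the Boltzmann weight on $V$ with exterior value $c$. Distinct points of ${\cal S}$ are at least $2\alpha>2|\gamma|$ apart, so for $t<t'$ and $z<z'$ in ${\cal S}$,
\begin{equation}
(t'-t)(z'-z)\ge\gamma^2[\epsilon(t')-\epsilon(t)][\epsilon(z')-\epsilon(z)].
\end{equation}
Applied to each pair term of $H$, this gives $\Omega_c(u)\Omega_{c'}(v)\le\Omega_{c\vee c'}(u\vee v)\,\Omega_{c\wedge c'}(u\wedge v)$. For $t\ge\alpha$, let $F_1$ and $F_4$ be $\Omega_{\alpha-2\pi}$ restricted to $\phi_x=t$ and to $\phi_x=\alpha$, respectively. Let $F_2$ and $F_3$ be $\Omega_\alpha$ restricted to $\phi_x=\alpha$ and to $\phi_x=t$. Shifting the sums of $F_1$ and $F_4$ by $2\pi$, we find
\begin{equation}
p(t+2\pi)\,p(\alpha)\le p(t)\,p(\alpha+2\pi),\qquad t\ge\alpha .
\end{equation}
The mirror argument gives $p(t-2\pi)p(\alpha)\le p(t)p(\alpha-2\pi)$ for $t\le\alpha$.

The points of ${\cal S}$ other than $\alpha$ form four sequences of spacing $2\pi$, two on each side. With $q=(1-M)/2M$, the $n$th point of each has probability at most $q^n$ and lies within $2\pi n$ of $\alpha$. Thus
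\begin{equation}
\left\langle(\phi_x-\alpha)^2\right\rangle\le16\pi^2\sum_{n\ge1}n^2q^n ,
\label{tight}
\end{equation}
uniformly in $x$ and $V$. The right side tends to zero as $G\to\infty$.

Now average the finite-volume measures over translations and let $V$ grow. By Eq.~(\ref{tight}) a subsequence converges to a stationary measure obeying the same bound. The limit is an equilibrium state, because Eq.~(\ref{tight}) controls uniformly the tails of the fields $\sum_yJ(|x-y|)\phi_y$. Its ergodic components are again equilibrium states \cite{GEO}, and at least one of them is a locked state obeying Eq.~(\ref{tight}). For this state $\bar\phi\to\alpha$ and $\bar\jmath\to\gamma$ as $G\to\infty$, and it violates ${\cal T}$ because $\bar\phi$ is not a multiple of $\pi$. This proves the claim. For $T<\pi\rho/4$, the pairs $(f,I)$ realized by ${\cal T}$-violating locked states are therefore dense in the region (\ref{main}).

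Some consequences and limitations deserve comment. Equation~(\ref{main}) does not depend on the mechanism, so it applies equally to $d+id'$ order, to $d+is$ order and to random facets. It forbids the fractional flux from growing continuously from zero at a positive temperature, as it can in Ginzburg-Landau theory. It also confines ${\cal T}$-violation to $T\le\pi\rho/4$, which is half the Kosterlitz-Thouless value $\pi\rho/2$ \cite{NK}. At $T=0$ the energy estimate alone is informative. Two ground states must have $W\ge0$, so Eq.~(\ref{cost}) gives $f\ge|I|/I_0$. A uniform state with a current but no fractional flux is thus unstable to domain formation even without fluctuations. A free edge has one bank and no $\phi$, so only the negative term of Eq.~(\ref{gap}) remains. Such an edge cannot violate ${\cal T}$ at $T>0$ in any ergodic state with finite variance of $j$.

Screening limits the range of the order. For $j=0$, a Pearl length $\Lambda$ replaces $J$ by the second derivative of the interaction between Pearl vortices \cite{PEA,KOG},
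\begin{equation}
J_\Lambda(r)=\frac1\pi\int_0^\infty du\,u\,e^{-ur}\frac{\Lambda u}{\sqrt{1+\Lambda^2u^2}} .
\end{equation}
This is still convex, but now $w(N)\le\pi^{-1}\ln\min(N,\Lambda)+O(1)$, and order of infinite range is lost. Equation~(\ref{count}), however, used the Boltzmann law only on $[-2L,2L]$. Suppose that a finite junction, held in either of two time-reversed states by its ends, is ordered in the sense that each site of this interval is good with probability at least $3/4$. Then
\begin{equation}
L\le C'\min(L,\Lambda)^{(\pi\rho f^2+C\delta)/T},
\end{equation}
with $C'$ independent of $\Lambda$. If $\pi\rho f^2+C\delta<T$, the ordered length stays bounded however large $\Lambda$ is. Otherwise it grows at most as the indicated power of $\Lambda$.

Three things are not proved here. We say nothing about unlocked boundaries, which have no mean phase jump and hence no definite vortex flux. We allow nonlinear behavior only within the strip, although the bound does not depend on its width. Bound vortex pairs throughout the banks should only renormalize $\rho$, but we have not shown this. Finally, we do not claim that every junction attains equality in Eq.~(\ref{main}) at its transition.

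The bound can be tested without knowing the structure of the boundary. Since $\rho=\Phi_0^2/8\pi^3\Lambda$, we have $T/\pi\rho\approx T\Lambda/(3.9\ {\rm K\,cm})$ and $I_0=c\Phi_0/4\pi\Lambda$. The thermal term is small for $\Lambda$ of order a micron. For an ultrathin film with $\Lambda=1$~mm at $4.2$~K, it requires $f$ to be at least about $1/3$. In such a film the phase jump, measured at a corner or through the current-phase relation, should approach $0$ or $\pi$ on warming by an abrupt drop of at least $\sqrt{\pi T/\rho}$, rounded only by finite size and screening. Equilibrium ${\cal T}$-violation with a smaller jump would point to order in the banks themselves.

In summary, for a phase-locked boundary between unscreened London films at positive temperature we have proved that (1) time reversal symmetry is broken if and only if the vortices are fractional, (2) the fraction cannot be smaller than $[T/\pi\rho+(I/I_0)^2]^{1/2}$, and (3) every larger fraction up to $1/2$ can be approached by some junction.

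\begin{references}

\bibitem{KIR} J. R. Kirtley {\it et al.}, Phys. Rev. B {\bf 51}, 12057 (1995).

\bibitem{MPK} R. G. Mints {\it et al.}, Phys. Rev. Lett. {\bf 89}, 067004 (2002).

\bibitem{SBL} M. Sigrist, D. B. Bailey, and R. B. Laughlin, Phys. Rev. Lett. {\bf 74}, 3249 (1995); cond-mat/9407087.

\bibitem{BRY} P. M. R. Brydon, C. Iniotakis, D. Manske, and M. Sigrist, Phys. Rev. Lett. {\bf 104}, 197001 (2010).

\bibitem{BSL} D. B. Bailey, M. Sigrist, and R. B. Laughlin, Phys. Rev. B {\bf 55}, 15239 (1997).

\bibitem{KUB} K. Kuboki and M. Sigrist, J. Phys. Soc. Jpn. {\bf 65}, 361 (1996).

\bibitem{YIP} S. Yip, Phys. Rev. B {\bf 52}, 3087 (1995).

\bibitem{MIN} R. G. Mints, Phys. Rev. B {\bf 57}, R3221 (1998); R. G. Mints and I. Papiashvili, cond-mat/0101085.

\bibitem{BUZ} A. Buzdin and A. E. Koshelev, Phys. Rev. B {\bf 67}, 220504 (2003).

\bibitem{YUA} A. C. Yuan, Y. Vituri, E. Berg, B. Spivak, and S. A. Kivelson, arXiv:2305.15472.

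\bibitem{WAN} K. Wang, S. Rodehutskors, P. J. W. Moll, and J. Schmalian, arXiv:2611.36575.

\bibitem{HAK} M. H\aa kansson, T. L\"ofwander, and M. Fogelstr\"om, Nat. Phys. {\bf 11}, 755 (2015).

\bibitem{BAB} E. Babaev, Phys. Rev. Lett. {\bf 89}, 067001 (2002).

\bibitem{IGU} Y. Iguchi {\it et al.}, Science {\bf 380}, 1244 (2023).

\bibitem{THO} D. J. Thouless, Phys. Rev. {\bf 187}, 732 (1969).

\bibitem{AYH} P. W. Anderson, G. Yuval, and D. R. Hamann, Phys. Rev. B {\bf 1}, 4464 (1970).

\bibitem{KF} C. L. Kane and M. P. A. Fisher, Phys. Rev. B {\bf 46}, 15233 (1992); for a classical line defect see G. Lemari\'e, I. Maccari, and C. Castellani, arXiv:1811.09203.

\bibitem{DEF} Z. Zhou, D. Gaiotto, Y.-C. He, and Y. Zou, arXiv:2401.00039; Z. Komargodski, F. K. Popov, and B. C. Rayhaun, arXiv:2508.14963; R. A. Lanzetta, S. Liu, and M. A. Metlitski, arXiv:2508.14964.

\bibitem{SS} B. Simon and A. D. Sokal, J. Stat. Phys. {\bf 25}, 679 (1981).

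\bibitem{ACCN} M. Aizenman, J. T. Chayes, L. Chayes, and C. M. Newman, J. Stat. Phys. {\bf 50}, 1 (1988).

\bibitem{BHA} D. Bhattacharya, arXiv:2610.36131.

\bibitem{ALE} O. L. Alerhand, D. Vanderbilt, R. D. Meade, and J. D. Joannopoulos, Phys. Rev. Lett. {\bf 61}, 1973 (1988).

\bibitem{GEO} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions}, 2nd ed. (de Gruyter, Berlin, 2011).

\bibitem{IN} J. Z. Imbrie and C. M. Newman, Commun. Math. Phys. {\bf 118}, 303 (1988).

\bibitem{DGT} H. Duminil-Copin, C. Garban, and V. Tassion, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 60}, 232 (2024). Both facts are the two-state case of the corollary on Potts models in this paper.

\bibitem{GRI} R. B. Griffiths, J. Math. Phys. {\bf 8}, 478 (1967); D. G. Kelly and S. Sherman, {\it ibid.} {\bf 9}, 466 (1968).

\bibitem{SHE} S. Sheffield, {\it Random Surfaces}, Ast\'erisque {\bf 304} (2005). The device of swapping parts of two independent samples is also used there.

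\bibitem{AD} R. Ahlswede and D. E. Daykin, Z. Wahrscheinlichkeitstheorie verw. Gebiete {\bf 43}, 183 (1978).

\bibitem{NK} D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. {\bf 39}, 1201 (1977).

\bibitem{PEA} J. Pearl, Appl. Phys. Lett. {\bf 5}, 65 (1964).

\bibitem{KOG} V. G. Kogan, V. V. Dobrovitski, J. R. Clem, Y. Mawatari, and R. G. Mints, Phys. Rev. B {\bf 63}, 144501 (2001).

\end{references}

\end{document}
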